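\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{assump}{Assumption}
\renewcommand{\theassump}{A-\arabic{assump}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ic}{\mathbin{\square}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}

\title[Weighted empirical means with outliers]{Necessary and sufficient conditions for large deviations of weighted empirical means with outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_n=\frac1n\sum_{i=1}^n a_i^nZ_i$, where the $Z_i$ are independent and identically distributed in $\R^d$ and the $a_i^n$ are deterministic $m\times d$ matrices. Ma\"{\i}da, Najim and P\'ech\'e proved a Large Deviation Principle (LDP) for $L_n$ in the presence of outlying weights. They assume that $Z_1/n$ satisfies a LDP, and need in addition either a convex rate function or finitely many outliers. We give a necessary and sufficient condition for the LDP with a good rate function, with no assumption on the weights or on the law of $Z_1$. For bounded weights and $Z_1$ with some exponential moment, we describe every possible rate function. If moreover $Z_1/n$ satisfies a LDP, convex or not, and the empirical measure of the weights converges, then the LDP is equivalent to the convergence of an explicit sequence of compact subsets of $\R^m$, and at most $m$ outliers take part in any deviation.
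\end{abstract}

\maketitle
\noindent{\sl Math. Subj. Class.:} Primary 60F10, Secondary 60G50, 60B20.

\section{Introduction}

\subsection*{The model}
Let $(Z_i)_{i\ge1}$ be independent and identically distributed (i.i.d.) random vectors of $\R^d$, and let $(a_i^n,\ 1\le i\le n)$ be a triangular array of deterministic $m\times d$ matrices. Our object is the weighted empirical mean
$$
L_n=\frac1n\sum_{i=1}^n a_i^nZ_i .
$$
In the usual setting, the weights are bounded and $\hat R_n=\frac1n\sum_i\delta_{a_i^n}$ converges weakly to a probability measure $R$. A few weights, the \emph{outliers}, may still stay away from the support of $R$. If $Z_1$ has some exponential moments but not all of them, a single term $a_i^nZ_i/n$ can be of order one at an exponential cost. The outliers then change the rate function, and they may destroy the Large Deviation Principle (LDP). We determine exactly when the LDP holds.

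\subsection*{Motivations and related work}
Such means arise in the study of Gaussian quadratic forms (Bercu, Gamboa and Rouault \cite{BGR}) and of spherical integrals (Guionnet and Ma\"{\i}da \cite{GM}), where the weights are built from the eigenvalues of a matrix. Without outliers, Najim \cite{Naj} proved the LDP as soon as $Z_1$ has some exponential moment; see also Vysotsky \cite{Vys}. He also showed by counterexamples that this can fail otherwise.

The closest work is that of Ma\"{\i}da, Najim and P\'ech\'e \cite{MNP}, who write $a_i^n=\mathbf f(x_i^n)$. They assume that the weights are bounded, that $\hat R_n$ converges, that $Z_1$ has an exponential moment, and that $Z_1/n$ satisfies a LDP with a good rate function $I$. Their main result \cite[Theorem 3.2]{MNP} is the LDP for $L_n$ when $I$ is convex and the inner and outer limits of the set of outliers define the same convex domain. For non-convex $I$ they require finitely many outliers, all convergent \cite[Theorem 5.1]{MNP}. Finitely many convergent outliers and a LDP for a single term are also assumed by Benaych-Georges, Guionnet and Ma\"{\i}da \cite{BGM}. All these conditions are sufficient only.

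Two recent papers are related. For unweighted sums of stretched-exponential vectors, Gantert, Prochno and Tuchel \cite{GPT} show that the number of large jumps needed is at most the dimension. For general random vectors, Borovkov \cite{Bor} gives conditions for the local LDP which are close to being necessary and sufficient; sufficiency requires an essentially smooth limiting log-Laplace transform, hence a convex rate function.

\subsection*{Presentation of the results}
The results come at three levels. The criterion becomes more explicit as assumptions are added.

\subsubsection*{Arbitrary weights and arbitrary law}
Restrict each $a_i^nZ_i$ to a ball of radius $n^{2/3}$, take the Cram\'er transform of the resulting mean, and minimize over the centres of the balls. This defines a deterministic function $\Phi_n$. Theorem \ref{general} states that $L_n$ satisfies the LDP with good rate function $F$ if and only if an explicit tightness condition holds and $\Phi_n$ epi-converges to $F$. It holds for all sums of independent vectors of $\R^m$, at every speed much larger than $\log n$.

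\subsubsection*{Bounded weights and some exponential moment}
Tightness is now automatic. Theorem \ref{structure} shows that every rate function, along any subsequence, is the inf-convolution of a convex function and of a cost of large jumps. Theorem \ref{universal} characterizes the weights for which the LDP holds for every such law, and so gives the exact range of Najim's theorem.

\subsubsection*{The case where $Z_1/n$ satisfies a LDP}
This is the framework of \cite{MNP}. Theorem \ref{main} states that the LDP holds if and only if the compact sets
$$
K_n=\Big\{\sum_{i=1}^n a_i^ny_i:\ \sum_{i=1}^n I(y_i)\le1\Big\}
$$
converge, and it gives the rate function. Nothing is assumed about the convexity of $I$ or the number of outliers. For the model behind spherical integrals of rank $k$, the criterion says that the $k$ largest and the $k$ smallest eigenvalues converge.

\subsection*{Outline of the article}
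Sections \ref{sec:general}, \ref{sec:bounded} and \ref{sec:particle} treat the three levels in turn, and Section \ref{sec:examples} contains examples. A small ball estimate is proved in the Appendix. Truncation, exponential tilting, symmetrization and the separation of large jumps are classical tools, and the form of the rate function as an inf-convolution of a bulk term and an outlier term comes from \cite{BGR,MNP}.

\section{The LDP for arbitrary weights}\label{sec:general}

\subsection{Notations}
Vectors carry the Euclidean norm and matrices the operator norm, and $B(z,\delta)$ is the closed ball. We write $F^*$ for the convex conjugate of $F$, and $(F\ic G)(z)=\inf_u\{F(u)+G(z-u)\}$. Lower semicontinuous is abbreviated to l.s.c.

For random vectors $S_n$ of $\R^m$ and a speed $s_n\to\infty$, set
$$
\underline F(z)=\sup_{\delta>0}\liminf_{n}\frac{-1}{s_n}\log\P(S_n\in B(z,\delta)),
$$
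and define $\overline F$ in the same way with $\limsup$. Both are l.s.c. The sequence $S_n$ satisfies the LDP with good rate function $F$ if and only if it is exponentially tight and $\underline F=\overline F=F$; see \cite[Theorems 4.1.11 and 4.1.18, Lemma 1.2.18, Exercise 1.2.19]{DZ}.

The lower and upper \emph{epi-limits} of functions $F_n$ at $z$ are
$$
\sup_{\delta>0}\liminf_n\inf_{B(z,\delta)}F_n\qquad\text{and}\qquad\sup_{\delta>0}\limsup_n\inf_{B(z,\delta)}F_n .
$$
If both equal $F$ everywhere, $F_n$ \emph{epi-converges} to $F$. We use the following facts from \cite[7.4, 7.6, 7.17 and 11.34]{RW}.
\begin{itemize}
\item[-] Every sequence has an epi-convergent subsequence. An increasing sequence of l.s.c.\ functions epi-converges to its supremum.
\item[-] An epi-limit of convex functions is convex. If it is finite near a point, the convergence is uniform near that point. Finite convex functions which converge pointwise to a finite function epi-converge to it.
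\item[-] (Wijsman's theorem.) For proper l.s.c.\ convex functions, $F_n$ epi-converges to $F$ if and only if $F_n^*$ epi-converges to $F^*$.
\end{itemize}

\subsection{A preliminary example}\label{sec:lacunary}
The following example, in the spirit of \cite[Section 2.3]{Naj}, shows that a general criterion cannot depend only on the limit points of the weights and their multiplicities. Let $v_j=2^{2^j}$ and $\P(Z_1=v_j)=e^{-v_j}$, the remaining mass being at $0$. Let $0<\beta<1$, and take $a_i^n=1$ for $i\le n^\beta$ and $a_i^n=0$ otherwise. Then \emph{the LDP holds if and only if $\beta>1/2$.}

Indeed, let $\beta>1/2$ and $z,\delta>0$. The largest $v_j\le\delta n$ exceeds $\sqrt{\delta n}$. So $\lfloor zn/v_j\rfloor\le n^\beta$ jumps of size $v_j$ put $L_n$ in $[z-\delta,z]$, with probability at least $e^{-zn-o(n)}$. Since $\E e^{\theta Z_1}<\infty$ for $\theta<1$, Markov's inequality gives the matching upper bound, and the rate function is $z$ on $[0,\infty)$. Now let $\beta\le1/2$. For $n=v_{j+1}/16$ we have $n^\beta v_j\le4n$, so $L_n$ never lies in $(4,16)$. For $n=v_j/8$, we have $\P(L_n=8)\ge e^{-8n-o(n)}$. No LDP allows both.

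\subsection{Main result}
For each $n$, let $X_1^n,\dots,X_n^n$ be independent random vectors of $\R^m$, with sum $S_n$. The weighted mean corresponds to $X_i^n=a_i^nZ_i/n$. Let $\mu_i^n$ be a vector of medians of the coordinates of $X_i^n$. Fix a speed with $s_n/\log n\to\infty$, and positive numbers $\eps_n$ such that
\begin{equation}\label{eps}
\eps_n\to0,\qquad \eps_n^{-2}\log(n/\eps_n)=o(s_n).
\end{equation}
One can always take $\eps_n=(\log n/s_n)^{1/3}$; for $s_n=n$, one can take $\eps_n=n^{-1/3}$. For $c=(c_1,\dots,c_n)\in(\R^m)^n$ and $r>0$, put
$$
\Lambda_n^{c,r}(\lambda)=\frac1{s_n}\sum_{i=1}^n\log\E\big[e^{s_n\la\lambda,X_i^n\ra};\ |X_i^n-c_i|\le r\big],
\qquad
\Phi_n=\inf_c\,(\Lambda_n^{c,\eps_n})^* .
$$
If one of the events has probability zero, the conjugate is identically $+\infty$.

\begin{theo}\label{general}
The sequence $S_n$ satisfies the LDP with speed $s_n$ and good rate function $F$ if and only if the following two conditions hold.
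\begin{itemize}
\item[(i)] For every $\ell>0$ there exist $M,\beta>0$ such that
\begin{gather*}
\limsup_n\frac1{s_n}\log\max_i\P(|X_i^n-\mu_i^n|>M)\le-\ell,\\
\limsup_n\sup_{|\lambda|\le\beta}\Lambda_n^{\mu^n,M}(\lambda)<\infty .
\end{gather*}
\item[(ii)] $\Phi_n$ epi-converges to $F$.
\end{itemize}
Condition (i) alone is equivalent to exponential tightness.
\end{theo}

\begin{rem}
The conjugate of a sum of finite convex functions is the inf-convolution of their conjugates. For $L_n$ at speed $n$, this gives
\begin{gather*}
\Phi_n(z)=\inf\Big\{\frac1n\sum_i\phi_n(a_i^n,x_i):\ \frac1n\sum_ix_i=z\Big\},\\
\phi_n(a,x)=\inf_{c\in\R^m}\sup_{\lambda\in\R^m}\Big\{\la\lambda,x\ra-\log\E\big[e^{\la\lambda,aZ_1\ra};\ |aZ_1-c|\le n^{2/3}\big]\Big\}.
\end{gather*}
Thus $\Phi_n$ is the value of a deterministic allocation problem, whose costs involve only one random vector.
\end{rem}

\subsection{Proof of Theorem \ref{general}}
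We first show that, for bounded summands, Chernoff's bound is sharp up to a polynomial factor, with no smoothness assumption. We then show that exponential tightness leaves few summands far from their medians.

\begin{lemma}\label{smallball}
There exist $\rho,\kappa>0$, depending only on $m$, such that for all independent centred random vectors $Y_1,\dots,Y_n$ of $\R^m$ with $|Y_i|\le1$,
$$
\P(|Y_1+\dots+Y_n|\le\rho)\ge\kappa n^{-m/2}.
$$
\end{lemma}

The proof is given in Appendix \ref{app}.

\begin{prop}\label{chernoff}
Let $(X_i,1_{\Omega_i})$, $1\le i\le n$, be independent pairs such that, on the event $\Omega_i$, the vector $X_i$ lies in a deterministic ball of radius $r$. Let $s>0$, $S=\sum X_i$, $\Omega=\bigcap\Omega_i$ and $\Psi(\lambda)=s^{-1}\log\E[e^{s\la\lambda,S\ra};\Omega]$. For all $z\in\R^m$ and $\delta>0$,
\begin{align}
\P(\Omega,\ S\in B(z,\delta))&\le\exp\Big(-s\inf_{B(z,\delta)}\Psi^*\Big),\label{up}\\
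\P(\Omega,\ S\in B(z,4\rho r))&\ge\kappa n^{-m/2}\exp(-s\Psi^*(z)).\label{low}
\end{align}
\end{prop}

\begin{proof}
Suppose that the event $\Omega'$ in \eqref{up} has positive probability. Then $w=\E[S\mid\Omega']$ lies in $B(z,\delta)$, and Jensen's inequality gives $e^{s\Psi(\lambda)}\ge\P(\Omega')e^{s\la\lambda,w\ra}$ for every $\lambda$. This proves \eqref{up}.

For \eqref{low} we may assume $\Psi^*(z)<\infty$, so that $\Psi$ is finite and smooth. Let $\eta=2\rho r$. The function $\la\lambda,z\ra-\Psi(\lambda)-\eta|\lambda|$ is at most $\Psi^*(z)-\eta|\lambda|$, so it has a maximizer $\lambda$. Let $w=\nabla\Psi(\lambda)$. If $\lambda\ne0$, then $z-w=\eta\lambda/|\lambda|$; if $\lambda=0$, then $|z-w|\le\eta$. In both cases
$$
|z-w|\le\eta,\qquad\la\lambda,w\ra+\eta|\lambda|=\la\lambda,z\ra .
$$
Let $\mathbb Q$ have density $1_\Omega e^{s(\la\lambda,S\ra-\Psi(\lambda))}$. Under $\mathbb Q$ the $X_i$ are independent, each is within $2r$ of its mean, and $S$ has mean $w$. Lemma \ref{smallball} gives $\mathbb Q(|S-w|\le\eta)\ge\kappa n^{-m/2}$. On this event, $|S-z|\le2\eta$ and $\la\lambda,S\ra\le\la\lambda,z\ra$, so the density is at most $e^{s\Psi^*(z)}$.
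\end{proof}

\begin{lemma}\label{qv}
Let $V_n=\sum_i|X_i^n-\mu_i^n|^2$. For every $M>0$,
$$
\P(V_n>32M^2)\le72\,\P(|S_n|>M).
$$
\end{lemma}

\begin{proof}
We drop the index $n$. Let $(X_i')$ be an independent copy of $(X_i)$, with sum $S'$, and let $D_i=X_i-X_i'$. Given $X$, the inequality $|D_{ij}|\ge|X_{ij}-\mu_{ij}|$ between $j$-th coordinates has probability at least $1/2$. Let $U$ be the sum of $(X_{ij}-\mu_{ij})^2$ over the pairs $(i,j)$ for which it holds. Then $U\le V$ and $\E[U\mid X]\ge V/2$, so $\P(U\ge V/4\mid X)\ge1/3$. Hence
$$
\P(V>32M^2)\le3\,\P\Big(\sum|D_i|^2>8M^2\Big).
$$
Let $\sigma_i$ be independent uniform signs and $W=|\sum\sigma_iD_i|^2$. Given the $D_i$, we have $\E W=\sum|D_i|^2$ and $\E W^2\le3(\E W)^2$. By the Paley--Zygmund inequality, $W\ge\frac12\sum|D_i|^2$ with conditional probability at least $1/12$. Since $\sum\sigma_iD_i$ has the law of $S-S'$,
$$
\P\Big(\sum|D_i|^2>8M^2\Big)\le12\,\P(|S-S'|>2M)\le24\,\P(|S|>M).\qedhere
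$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
\emph{Step 1: under exponential tightness, $\underline F$ and $\overline F$ are the lower and upper epi-limits of $\Phi_n$.} Apply \eqref{low} with $\Omega_i=\{|X_i^n-c_i|\le\eps_n\}$, and optimize over $c$ and over the points of $B(z,\delta)$. As soon as $4\rho\eps_n\le\delta$,
\begin{equation}\label{glow}
\P(S_n\in B(z,2\delta))\ge\kappa n^{-m/2}\exp\Big(-s_n\inf_{B(z,\delta)}\Phi_n\Big).
\end{equation}
Now fix $M$. On $\{V_n\le32M^2\}$, all the $X_i^n-\mu_i^n$ lie in $B(0,6M)$, and at most $32M^2/\eps_n^2$ of them lie outside $B(0,\eps_n)$. The ball $B(0,6M)$ has an $\eps_n$-net with at most $(1+12M/\eps_n)^m$ points. Therefore $\{V_n\le32M^2\}$ is covered by at most
$$
\big(1+n(1+12M/\eps_n)^m\big)^{32M^2/\eps_n^2}=e^{o(s_n)}
$$
events of the form $\bigcap_i\{|X_i^n-c_i|\le\eps_n\}$, where we used \eqref{eps}. By \eqref{up} and Lemma \ref{qv},
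\begin{equation}\label{gup}
\P(S_n\in B(z,\delta))\le72\,\P(|S_n|>M)+\exp\Big(o(s_n)-s_n\inf_{B(z,\delta)}\Phi_n\Big).
\end{equation}
In \eqref{glow} and \eqref{gup}, let $n\to\infty$, then $\delta\to0$, then $M\to\infty$. This proves the claim. It remains to identify (i) with exponential tightness.

\emph{Step 2: (i) implies exponential tightness.} Given $\ell$, take $M,\beta$ as in (i), and let $C$ exceed the second $\limsup$. Markov's inequality in each coordinate gives, for large $n$,
$$
\P(|S_n|>M')\le n\max_i\P(|X_i^n-\mu_i^n|>M)+2m\,e^{s_n(C-\beta M'/\sqrt m)}.
$$
For $M'$ large, this is at most $e^{-s_n(\ell-o(1))}$.

\emph{Step 3: exponential tightness implies (i).} Let $n$ be large. By Lemma \ref{qv} there is $M$ such that $\P(\max_i|X_i^n-\mu_i^n|>M)\le e^{-\ell s_n}$, which gives the first bound. Let $\Psi=\Lambda_n^{\mu^n,M}$. The function $\Psi^*$ attains its minimum $-\Psi(0)\in[0,1]$ at $w=\nabla\Psi(0)$. By exponential tightness and \eqref{low} with $r=M$, there is $M'$, independent of $n$, such that $\Psi^*(z)\ge2$ for $|z|\ge M'$. Thus $|w|<M'$, and $\Psi^*\ge\Psi^*(w)+1$ on the sphere of centre $w$ and radius $2M'$. By convexity,
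$$
\Psi^*(z)\ge\frac{|z-w|}{2M'}-1\ge\frac{|z|}{2M'}-\frac32\qquad\text{for all }z .
$$
Hence $\Psi(\lambda)=\Psi^{**}(\lambda)\le3/2$ for $|\lambda|\le1/(2M')$.
\end{proof}

When no single term matters, the criterion becomes a G\"artner--Ellis theorem with a converse and without smoothness. It applies in particular to unbounded weights.

\begin{cor}
Suppose that $s_n^{-1}\log\max_i\P(|X_i^n|>r_n)\to-\infty$ for some $r_n\to0$. Then $S_n$ satisfies the LDP with a good rate function if and only if $\Lambda_n^{0,r_n}$ epi-converges to a function $\Psi$ which is finite near $0$. The rate function is $\Psi^*$.
\end{cor}

\begin{proof}
By Proposition \ref{chernoff}, $\underline F$ and $\overline F$ are the epi-limits of $(\Lambda_n^{0,r_n})^*$. If the LDP holds, then $F$ is convex with compact level sets, so $F^*$ is finite near $0$, and Wijsman's theorem applies. Conversely, epi-convergence to $\Psi$ is uniform near $0$, which gives exponential tightness as in Step 2. Wijsman's theorem gives $\underline F=\overline F=\Psi^*$.
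\end{proof}

\section{The rate function for bounded weights}\label{sec:bounded}

From now on $S_n=L_n$, the speed is $n$, and $Z$ stands for $Z_1$.

\subsection{Assumptions and main result}

\begin{assump}\label{A1}
There exist $A,\alpha>0$ such that $|a_i^n|\le A$ for all $i,n$, and $\E e^{\alpha|Z|}<\infty$.
\end{assump}

Under (\ref{A1}), $\frac1n\sum|Z_i|$ and $L_n$ are exponentially tight. For a matrix $b$, define its lower multiplicity by
$$
\nu^-(b)=\lim_{\delta\downarrow0}\liminf_n\mathrm{card}\{i:|a_i^n-b|\le\delta\}\in\{0,1,\dots,\infty\},
$$
and its upper multiplicity $\nu^+(b)$ with $\limsup$. A finite list $(b_1,\dots,b_p)$ is \emph{$\nu$-admissible} if each $b$ occurs in it at most $\nu(b)$ times. If the list is $\nu^-$-admissible, then for large $n$ there are distinct indices $i_1,\dots,i_p$, depending on $n$, such that $a_{i_j}^n\to b_j$. If such indices exist along a subsequence, the list is $\nu^+$-admissible.

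For integers $k\ge1$, put
$$
\Lambda_{n,k}(\lambda)=\frac1n\sum_{i=1}^n\log\E\big[e^{\la\lambda,a_i^nZ\ra};\ |Z|\le n/k\big].
$$
Call a subsequence \emph{regular} if, along it:
\begin{itemize}
\item[(a)] $Z/n$ satisfies the LDP with some good rate function $I$;
\item[(b)] the multiplicities $\nu^-$ and $\nu^+$ are the same function $\nu$;
\item[(c)] for each $k$, $\Lambda_{n,k}^*$ epi-converges to a function $G_k$.
\end{itemize}
The $G_k$ are convex and increase with $k$. Let $G=\sup_kG_k$, and let $J$ be the largest l.s.c.\ function below
$$
z\mapsto\inf\Big\{\sum_{j=1}^pI(y_j):\ p\ge0,\ (b_1,\dots,b_p)\ \nu\text{-admissible},\ \sum_{j=1}^pb_jy_j=z\Big\}.
$$

\begin{theo}\label{structure}
Assume (\ref{A1}). Every subsequence contains a regular one. Along a regular subsequence, $L_n$ satisfies the LDP with good rate function $G\ic J$. Consequently, $L_n$ satisfies the LDP if and only if $G\ic J$ is the same for all regular subsequences.
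\end{theo}

\begin{proof}
Property (a) can be achieved because $Z/n$ is exponentially tight \cite[Lemma 4.1.23]{DZ}. For (b), extract so that $\mathrm{card}\{i:a_i^n\in O\}$ has a limit, finite or not, for each $O$ in a countable base of open sets. For (c), extract diagonally. We now work along a regular subsequence and show that $\overline F\le G\ic J\le\underline F$.

\emph{Lower bound.} Fix $u$, an admissible list $(b_j)_{j\le p}$, points $y_j$, and $\delta>0$. Choose distinct indices with $a_{i_j}^n\to b_j$, and let $L_n'$ be $L_n$ without the corresponding terms. Take $k$ with $(4\rho+p)A/k<\delta$, and $u_n\to u$ with $\Lambda_{n,k}^*(u_n)\to G_k(u)$. Apply \eqref{low} to $L_n$ at $u_n$, with $\Omega_i=\{|Z_i|\le n/k\}$ and $r=A/k$. On $\Omega$ we have $|L_n-L_n'|\le pA/k$, so
$$
\P(L_n'\in B(u,2\delta))\ge e^{-n(G(u)+o(1))}.
$$
By (a), the independent vector $L_n-L_n'$ lies in $B(\sum b_jy_j,\delta)$ with probability at least $e^{-n(\sum I(y_j)+o(1))}$. Thus $\overline F(u+\sum b_jy_j)\le G(u)+\sum I(y_j)$. Since $\overline F$ is l.s.c., $\overline F\le G\ic J$.

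\emph{Upper bound.} Let $\underline F(z)<t'<t$. Along a further subsequence, there are $\delta_n\to0$ with $\P(L_n\in B(z,\delta_n))\ge e^{-t'n}$. Choose $M$ with $\P(\sum|Z_i|>Mn)\le e^{-tn}$, and fix $k$.

If $\sum|Z_i|\le Mn$, at most $Mk$ of the $|Z_i|$ exceed $n/k$. There are polynomially many ways to specify these indices and, within $1/n$, the corresponding values of $Z_i/n$. After another extraction, we therefore find $p\le Mk$, distinct indices $i_j$ with $a_{i_j}^n\to b_j$, and points $y_j^n\to y_j$, such that the event
$$
\Big\{L_n\in B(z,\delta_n),\ \ |Z_{i_j}/n-y_j^n|\le1/n\ \ (j\le p),\ \ |Z_i|\le n/k\text{ for the other }i\Big\}
$$
has probability at least $e^{-tn}$. The list $(b_j)$ is admissible. Let $u_k=z-\sum b_jy_j$ and define $L_n'$ as before. For some $\delta_n'\to0$, independence gives
$$
e^{-tn}\le\P(\Omega')\prod_{j\le p}\P(|Z/n-y_j^n|\le1/n),
$$
where $\Omega'$ is the event that $L_n'\in B(u_k,\delta_n')$ and $|Z_i|\le n/k$ for all $i\notin\{i_j\}$. This event is independent of $\{\max_j|Z_{i_j}|\le\sqrt n\}$, which has probability at least $1/2$ for large $n$. On their intersection, all the $|Z_i|$ are at most $n/k$ and $L_n=u_k+o(1)$. Hence \eqref{up}, (a) and (c) give $G_k(u_k)+\sum I(y_j)\le t$, and so
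$$
G_k(u_k)+J(z-u_k)\le t .
$$
By (\ref{A1}), $G_k(u)\ge\alpha|u|/A-\log\E e^{\alpha|Z|}$. So $(u_k)$ has a limit point $u$. By monotonicity and lower semicontinuity, $G_k(u)+J(z-u)\le t$ for every $k$. Thus $(G\ic J)(z)\le t$.

The last assertion follows from the uniqueness of rate functions.
\end{proof}

\subsection{Weights for which the LDP holds for every law}

\begin{assump}\label{A2}
The measure $\hat R_n$ converges weakly to a probability measure $R$, whose support is denoted by $\Y$.
\end{assump}

Set $\Lambda(\xi)=\log\E e^{\la\xi,Z\ra}$, $\D_Z=\{\Lambda<\infty\}$ and
$$
\Gamma(\lambda)=\int\Lambda(a^\top\lambda)\,R(da).
$$
Under (\ref{A1}), $\Gamma$ is convex and $\Gamma(0)=0$. By Jensen's inequality, $\Lambda(a^\top\lambda)\ge-A|\lambda|\,\E|Z|$ when $|a|\le A$.

\begin{lemma}\label{bulk}
Assume (\ref{A1}) and (\ref{A2}). Let $L_n'$ be $L_n$ with a bounded number of deterministically chosen terms removed. For all $u$ and $\delta>0$,
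$$
\liminf_n\frac1n\log\P(L_n'\in B(u,\delta))\ge-\Gamma^*(u).
$$
\end{lemma}

\begin{proof}
For $T$ large, let $\Gamma_T(\lambda)=\int\log\E[e^{\la\lambda,aZ\ra};|Z|\le T]\,R(da)$. Apply \eqref{low} to $L_n'$ with $\Omega_i=\{|Z_i|\le T\}$ and $r=AT/n$. The corresponding functions $\Psi$ converge pointwise to the finite function $\Gamma_T$, so their conjugates epi-converge to $\Gamma_T^*$. Hence the $\liminf$ is at least $-\Gamma_T^*(u')$ whenever $|u'-u|<\delta$. As $T\to\infty$, $\Gamma_T$ increases to $\Gamma$, so $\Gamma_T^*$ epi-converges to $\Gamma^*$. It suffices to take $u'=u_T\to u$ with $\Gamma_T^*(u_T)\to\Gamma^*(u)$.
\end{proof}

Let $\mathcal S=\{b:\nu^+(b)\ge1\}$ be the set of limit points of the weights.

\begin{theo}\label{universal}
Let the weights be bounded and satisfy (\ref{A2}). The LDP holds for every law of $Z$ having some exponential moment if and only if
\begin{equation}\label{hull}
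b^\top\lambda\in\mathrm{conv}\big(\{0\}\cup\{a^\top\lambda:a\in\Y\}\big)\qquad\text{for all }b\in\mathcal S,\ \lambda\in\R^m .
\end{equation}
The rate function is then $\Gamma^*$.
\end{theo}

\begin{proof}
Assume \eqref{hull}. Lemma \ref{bulk} gives $\overline F\le\Gamma^*$. Let $\Gamma(\lambda)<\infty$ and $0<\theta<1$. Then $a^\top\lambda\in\overline{\D_Z}$ for all $a\in\Y$, hence for all $a\in\mathcal S$ by \eqref{hull}. Since $\theta\,\overline{\D_Z}$ lies in the interior of $\D_Z$, the function $a\mapsto\Lambda(\theta a^\top\lambda)$ is continuous on a compact neighbourhood of $\mathcal S$. This neighbourhood contains all the $a_i^n$ for large $n$, so
$$
\frac1n\log\E e^{n\theta\la\lambda,L_n\ra}\to\Gamma(\theta\lambda)\le\theta\Gamma(\lambda).
$$
Markov's inequality gives $\underline F(z)\ge\theta(\la\lambda,z\ra-\Gamma(\lambda))$, whence $\underline F\ge\Gamma^*$.

Suppose now that \eqref{hull} fails for some $b,\lambda$. By separation and scaling, there are $u\in\R^d$ and $\theta$ such that
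$$
w:=\la\lambda,bu\ra>1>\theta>\max\Big(0,\max_{a\in\Y}\la\lambda,au\ra\Big).
$$
Let $w_i^n=\la\lambda,a_i^nu\ra$ and $W=\sup|w_i^n|$. The number $k_n$ of indices with $w_i^n\ge\theta$ is $o(n)$. Take $Z_i=\xi_iu$, where $\P(\xi_i=v_j)=e^{-v_j}$ for an increasing sequence of positive integers $v_j$, the remaining mass being at $0$. Whatever this sequence, $\E\xi_i\le1$ and $\log\E e^{\theta\xi_i}\le C_0$, with $C_0$ depending only on $\theta$.

Fix a large integer $C$. Choose recursively $n_1<n_1'<n_2<n_2'<\cdots$ and $v_j=Cn_j$, so that some weight of row $n_j$ is within $1/j$ of $b$, and
$$
Wk_{n_j'}v_j\le n_j',\qquad v_{j+1}\ge jn_j' .
$$
Let $Y_n=\la\lambda,L_n\ra=\frac1n\sum w_i^n\xi_i$ and $x=wC-2W-1$.

For $n=n_j$ large, a jump of size $v_j$ at the weight close to $b$ contributes at least $wC-1$ to $Y_n$. The other terms contribute at least $-2W$ with probability at least $1/2$. So $\P(Y_n\ge x)\ge\frac12e^{-Cn}$.

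For $n=n_j'$, all the $\xi_i$ are at most $v_j$ outside an event of probability at most $2ne^{-jn}$, and in that case $Y_n\le\frac\theta n\sum\xi_i+1$. So $\P(Y_n>x-1)\le2ne^{-jn}+e^{-n(x-2-C_0)}$.

A LDP would force $x-2-C_0\le C$. Since $w>1$, this is false for large $C$.
\end{proof}

\section{The LDP when $Z_1/n$ satisfies a LDP}\label{sec:particle}

\subsection{Assumptions and main result}

\begin{assump}\label{A3}
The sequence $Z/n$ satisfies the LDP with a good rate function $I$.
\end{assump}

We shall use the Lipschitz minorants $I_k(y)=\min_{y'}\{I(y')+kA|y-y'|\}$, $k\ge1$.

\begin{lemma}\label{props}
Assume (\ref{A1}) and (\ref{A3}).
\begin{enumerate}
\item $I(0)=0$, $I(y)\ge\alpha|y|$, and $I(\tau y)=\tau I(y)$ for $\tau>0$.
\item $\E e^{\theta I_k(Z)}<\infty$ for all $k$ and all $\theta<1$.
\item Let $b_1,\dots,b_p$ be $q\times d$ matrices, and let $\sum I(y_j)<\infty$. There are $y_j'$, at most $q$ of them nonzero, with $\sum b_jy_j'=\sum b_jy_j$ and $\sum I(y_j')\le\sum I(y_j)$.
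\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first two claims follow from $Z/n\to0$ and from Markov's inequality. For large $n$, $Z/\lfloor\tau n\rfloor\in B(y,\delta)$ implies $Z/n\in B(\tau y,2\tau\delta)$. Hence $I(\tau y)\le\tau I(y)$, and replacing $\tau$ by $1/\tau$ gives equality.

(2) The function $I_k$ is continuous, positively homogeneous and at most $I$. The upper bound for the closed set $\{I_k\ge1\}$ gives $\P(I_k(Z)\ge n)\le e^{-n+o(n)}$.

(3) This is Carath\'eodory's argument. If more than $q$ of the $y_j$ are nonzero, there is a nontrivial relation $\sum\gamma_jb_jy_j=0$ among these. Changing the sign of $\gamma$ if necessary, we have $\sum\gamma_jI(y_j)\ge0$, and then $\max\gamma_j>0$. Replace $y_j$ by $(1-\gamma_j/\max_l\gamma_l)y_j$. This preserves $\sum b_jy_j$, does not increase the cost, and removes one term. Repeat as needed.
\end{proof}

By Lemma \ref{props}, the set
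$$
K_n=\Big\{\sum_{i=1}^na_i^ny_i:\ \sum_{i=1}^nI(y_i)\le1\Big\}
$$
is compact, star-shaped about $0$, and contained in $B(0,A/\alpha)$. Each of its points can be written with at most $m$ nonzero $y_i$. Convergence of compact sets refers to the Hausdorff distance.

\begin{theo}\label{main}
Assume (\ref{A1}), (\ref{A2}) and (\ref{A3}). Then $L_n$ satisfies the LDP if and only if $K_n$ converges. If $K_n\to K$, the rate function is good and equals
$$
F=\Gamma^*\ic J_K,\qquad\text{where}\quad J_K(z)=\inf\{t\ge0:z\in tK\}.
$$
Moreover, $F$ determines $K$: the points of $K$ are exactly the limits of $z_t/t$ along sequences $t\to\infty$ with $F(z_t)\le t$.
\end{theo}

\subsection{Proof of Theorem \ref{main}}
Suppose first that $K_n\to K$. Then $K$ is compact and star-shaped, so $\{J_K\le t\}=tK$. Let $F=\Gamma^*\ic J_K$.

\emph{Step 1: $\overline F\le F$.} Let $v\in tK$, $u\in\R^m$ and $\delta>0$. There are $v_n\to v$ of the form $v_n=\sum_{j\le m}a_{i_j}^ny_j^n$, with distinct indices and $\sum I(y_j^n)\le t$. Every subsequence has a further subsequence along which $y_j^n\to y_j$, and then $\sum I(y_j)\le t$. Along it, (\ref{A3}) gives
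$$
\P\Big(\frac1n\sum_{j\le m}a_{i_j}^nZ_{i_j}\in B(v,\delta)\Big)\ge e^{-n(t+o(1))}.
$$
Applying Lemma \ref{bulk} to the other terms, we obtain $\overline F(u+v)\le\Gamma^*(u)+t$.

\emph{Step 2: $\underline F\ge F$.} Fix $z$ and $0<t<F(z)$. The set
$$
\mathcal C=\{(u,w):\ 0\le w\le t,\ z-u\in wK\}
$$
is compact, and $\Gamma^*(u)+w>t$ on it. So it is covered by finitely many open half-spaces
$$
O_l=\{(u,w):\la\lambda_l,u\ra+w>t+\Gamma(\lambda_l)\},\qquad\Gamma(\lambda_l)<\infty .
$$
We include $\lambda_0=0$, for which $O_0=\{w>t\}$. Choose $\delta>0$ such that the $O_l$ cover every point within distance $3\delta$ of $\mathcal C$. Fix $k\ge t/\delta$, $0<\theta<1$ and $T>0$, and put
$$
U_n=\frac1n\sum_ia_i^nZ_i1_{\{|Z_i|\le T\}},\qquad W_n=\frac1n\sum_iI_k(Z_i)1_{\{|Z_i|>T\}} .
$$
Replace each $Z_i$ with $|Z_i|>T$ by a minimizer in the definition of $I_k(Z_i)$. This shows that $L_n-U_n$ is within $W_n/k$ of $W_nK_n$. Hence, for large $n$, if $L_n\in B(z,\delta)$ and $W_n\le t$, then $(U_n,W_n)$ is within $3\delta$ of $\mathcal C$. Therefore
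\begin{equation}\label{cover}
\{L_n\in B(z,\delta)\}\subset\bigcup_l\{(U_n,W_n)\in O_l\}.
\end{equation}
Let $\tau_T=\E[e^{\theta I_k(Z)};|Z|>T]$, which tends to $0$ as $T\to\infty$ by Lemma \ref{props}(2). By independence and (\ref{A2}),
\begin{align*}
\lim_n\frac1n\log\E e^{n\theta(\la\lambda_l,U_n\ra+W_n)}
&=\int\log\Big(\E\big[e^{\theta\la\lambda_l,aZ\ra};|Z|\le T\big]+\tau_T\Big)R(da)\\
&\le\Gamma(\theta\lambda_l)+\tau_Te^{A|\lambda_l|\E|Z|}.
\end{align*}
Since $\Gamma(\theta\lambda_l)\le\theta\Gamma(\lambda_l)$, Markov's inequality and \eqref{cover} give
$$
\limsup_n\frac1n\log\P(L_n\in B(z,\delta))\le-\theta t+\tau_T\max_le^{A|\lambda_l|\E|Z|}.
$$
Let $T\to\infty$, then $\theta\to1$, to get $\underline F(z)\ge t$. With Step 1 and exponential tightness, this proves the LDP.

\emph{Step 3: $F$ determines $K$.} By Jensen's inequality, $\Gamma^*$ vanishes at $\bar z=\int a\,\E Z\,R(da)$. So $F\le t$ on $\bar z+tK$, and every point of $K$ is a limit of the stated form.

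Conversely, let $F(z_t)\le t$ and $z_t/t\to z$. Write $z_t=u_t+v_t$ with $\Gamma^*(u_t)+J_K(v_t)\le t+1$. After extraction, $\Gamma^*(u_t)/t\to\beta\in[0,1]$, $v_t/t\to v\in(1-\beta)K$ and $u_t/t\to u$. Dividing $\la\lambda,u_t\ra-\Gamma(\lambda)\le\Gamma^*(u_t)$ by $t$, we find
\begin{equation}\label{rec}
\la\lambda,u\ra\le\beta\qquad\text{whenever }\Gamma(\lambda)<\infty .
\end{equation}
Let $H$ be the convex hull of $\{ay:a\in\Y,\ I(y)\le1\}$; it is compact and contains $0$. Suppose that $\la\lambda,\cdot\ra\le\theta$ on $H$, with $0<\theta<1$. Then $\la\lambda,ay\ra\le\theta I(y)$ for all $a\in\Y$ and all $y$, and so $\la\lambda,ay\ra\le\theta I_k(y)$ if $k\theta\ge|\lambda|$. By Lemma \ref{props}(2), $\Gamma(\lambda)<\infty$. It follows from \eqref{rec} and separation that $u\in\beta H$. Thus $u$ is a finite sum $\sum b_jy_j$ with $b_j\in\Y$ and $\sum I(y_j)\le\beta$.

Now $v=\lim v_n$, where $v_n\in(1-\beta)K_n$ involves at most $m$ indices. Since $\nu^-=\infty$ on $\Y$, we can find distinct indices $i_j$, different from those, with $a_{i_j}^n\to b_j$. Then $v_n+\sum a_{i_j}^ny_j$ belongs to $K_n$ and tends to $z$. Hence $z\in K$.

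\emph{Step 4: necessity.} Suppose that $L_n$ satisfies the LDP. The sets $K_n$ lie in a fixed ball, so they form a relatively compact sequence for the Hausdorff distance. Steps 1 to 3 apply along any convergent subsequence, and show that its limit is determined by the rate function of $L_n$. So $K_n$ has a single limit point and converges. \qed

\subsection{More insight on the rate function}
Assume (\ref{A1}), (\ref{A2}) and (\ref{A3}). The first corollary allows infinitely many outliers, whose multiplicities need only converge up to the level $\min(m,d)$. Its hypothesis holds under that of \cite[Theorem 5.1]{MNP}.

\begin{cor}\label{mult}
Let $q=\min(m,d)$ and suppose that $\min(\nu^-,q)=\min(\nu^+,q)=:\nu$. Then $L_n$ satisfies the LDP with good rate function
$$
F(z)=\inf\Big\{\Gamma^*\Big(z-\sum_{j=1}^pb_jy_j\Big)+\sum_{j=1}^pI(y_j)\Big\},
$$
where the infimum is over $0\le p\le m$, $\nu$-admissible lists $(b_1,\dots,b_p)$, and $y_j\in\R^d$.
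\end{cor}

\begin{proof}
Let $K$ be the set of such sums $\sum b_jy_j$ with $\sum I(y_j)\le1$. As the lists are $\nu^-$-admissible, each point of $K$ is a limit of points of $K_n$. Conversely, let $z_n\in K_n$ tend to $z$ along a subsequence. Write $z_n$ with $m$ terms and extract. This gives $z=\sum_{j\le m}b_jy_j$ with $\sum I(y_j)\le1$ and $(b_j)$ $\nu^+$-admissible. If a matrix occurs more than $d$ times, apply Lemma \ref{props}(3), with $d\times d$ identity matrices, to the sum of the corresponding $y_j$. The list becomes $\nu$-admissible, so $z\in K$. Hence $K_n\to K$, and Theorem \ref{main} applies.
\end{proof}

The second corollary gives the exact condition in the convex case of \cite{MNP}. We write $\Delta^*(z\mid\D)=\sup_{\lambda\in\D}\la\lambda,z\ra$.

\begin{cor}\label{convex}
Suppose that $I=\Delta^*(\cdot\mid\D_Z)$, and let
$$
\D_n=\{\lambda:(a_i^n)^\top\lambda\in\overline{\D_Z}\ \text{ for all }i\le n\}.
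$$
Then $L_n$ satisfies the LDP if and only if $\D_n$ converges to a set $\D$ in the Painlev\'e--Kuratowski sense. The rate function is $\Gamma^*\ic\Delta^*(\cdot\mid\D)$.
\end{cor}

\begin{proof}
Here $K_n$ is convex and its polar is $\D_n$, so $J_{K_n}=\Delta^*(\cdot\mid\D_n)$. Convergence of the uniformly bounded star-shaped sets $K_n$ is equivalent to epi-convergence of $J_{K_n}$. By Wijsman's theorem, this is equivalent to convergence of $\D_n$.
\end{proof}

\begin{rem}
Each limit point of $\D_n$ has the form $\{\lambda:b^\top\lambda\in\overline{\D_Z}\text{ for all }b\in\mathcal S'\}$, where $\{\nu^-\ge1\}\subset\mathcal S'\subset\{\nu^+\ge1\}$. Assumption A-4 of \cite{MNP} makes the two extreme choices give the same set, so we recover \cite[Theorem 3.2]{MNP}. That assumption is not necessary. If $Z$ has density $\frac12e^{-|x|}$, $a_1^n=2(-1)^n$ and the other weights equal $1$, then it fails, while $\D_n=[-\frac12,\frac12]$ for all $n$.
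\end{rem}

\section{Two examples in the non-convex case}\label{sec:examples}

\subsection{The level $\min(m,d)$ is optimal}
Let $q=\min(m,d)$ and $Z=\xi e_U$, where $\xi$ is a standard exponential variable and $U$ is independent and uniform on $\{1,\dots,q\}$. Then $I(y)=|y|$ on the first $q$ positive half-axes, and $I=\infty$ elsewhere. Let $r_n=o(n)$ of the weights equal the matrix which keeps the first $q$ coordinates, and let the others vanish. Then $K_n$ consists of the points of the simplex $\mathrm{conv}(0,e_1,\dots,e_q)$ with at most $r_n$ nonzero coordinates. By Theorem \ref{main}, the LDP holds if and only if $\min(r_n,q)$ converges. So $q$ cannot be lowered in Corollary \ref{mult}. Taking $d\ge m$ shows that the bound $p\le m$ cannot be lowered either.

\subsection{Influence of the $k$ largest and the $k$ smallest eigenvalues}
Let $x_1^n\ge\dots\ge x_n^n$ be uniformly bounded real numbers whose empirical measure converges weakly to $\mu$. Let $g_i$ be i.i.d.\ standard Gaussian vectors of $\R^k$, and consider the pair of symmetric matrices
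$$
L_n=\Big(\frac1n\sum_ig_ig_i^\top,\ \frac1n\sum_ix_i^ng_ig_i^\top\Big).
$$
Here $Z_i=g_ig_i^\top$. By the contraction principle, (\ref{A3}) holds with $I(y)=\frac12|h|^2$ if $y=hh^\top$, and $I=\infty$ on other matrices. A Gaussian integration gives
$$
\Gamma(\Theta,\Theta')=-\frac12\int\log\det(\mathrm{Id}-2\Theta-2x\Theta')\,\mu(dx),
$$
where $-\log\det$ is $+\infty$ outside the positive definite matrices.

\begin{prop}
The sequence $L_n$ satisfies the LDP if and only if the limits $x_j^+=\lim x_j^n$ and $x_j^-=\lim x_{n-k+j}^n$ exist for $1\le j\le k$. The rate function is $\Gamma^*\ic J$, where $J(P,Q)=\frac12\mathrm{Tr}\,P$ if
\begin{equation}\label{PQ}
P=\sum_{j=1}^kh_jh_j^\top,\qquad Q=\sum_{j=1}^k\theta_jh_jh_j^\top
\end{equation}
for some $h_j\in\R^k$ and $\theta_j\in[x_j^-,x_j^+]$, and $J=\infty$ otherwise. For given $\mu$, different values of $(x^+,x^-)$ give different rate functions.
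\end{prop}

\begin{proof}
Let $n\ge2k$ and $X=\mathrm{diag}(x_i^n)$. By definition, $K_n$ is the set of pairs $(H^\top H,H^\top XH)$, where $H$ is $n\times k$ and $\mathrm{Tr}\,H^\top H\le2$. We claim that these are the pairs \eqref{PQ} with $\mathrm{Tr}\,P\le2$ and $\theta_j\in[x_{n-k+j}^n,x_j^n]$.

Given $H$, choose a $k$-dimensional subspace containing its range, and an orthonormal basis $(u_j)$ of it which diagonalizes the compression of $X$. By Cauchy's interlacing theorem, the eigenvalues $\theta_1\ge\dots\ge\theta_k$ lie in the stated intervals. Writing $H=\sum u_jh_j^\top$ gives \eqref{PQ}. Conversely, given the $\theta_j$, choose a unit vector $u_j$ in the span of $e_j$ and $e_{n-k+j}$ with $u_j^\top Xu_j=\theta_j$. These planes are orthogonal and invariant under $X$, so $H=\sum u_jh_j^\top$ works. (This is an easy case of the converse to interlacing due to Fan and Pall \cite{FP}.)

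Thus $K_n$ is a continuous function of the $2k$ endpoints. It also determines them. Indeed, if $P=\frac2k\mathrm{Id}$ in \eqref{PQ}, the vectors $\sqrt{k/2}\,h_j$ are orthonormal and the $\theta_j$ are the eigenvalues of $\frac k2Q$. The $j$-th largest of them ranges exactly over $[x_{n-k+j}^n,x_j^n]$. So $K_n$ converges if and only if the endpoints do, and Theorem \ref{main} concludes.
\end{proof}

\subsection*{Remarks on the spherical integral}
Section 6 of \cite{MNP} suggests that spherical integrals of higher rank depend on several extreme eigenvalues. Guionnet and Husson \cite{GH} confirmed this and computed the limit by another method. The proposition above is the corresponding statement for the underlying weighted mean, and it shows that convergence of these eigenvalues is also necessary for its LDP.

\appendix
\section{Proof of Lemma \ref{smallball}}\label{app}

We use the Fourier method for concentration functions, which goes back to Esseen \cite{Ess}. For random signs, an estimate of this type is due to Beck \cite{Beck}.

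Let $Y=\sum Y_i$, $q_i(t)=\E\la t,Y_i\ra^2$ and $q=\sum q_i$, so that $q(t)\le n|t|^2$. Let $\varphi_i$ and $\varphi$ be the characteristic functions of $Y_i$ and $Y$. For $|t|\le\eta\le1/4$, Taylor's formula gives $|\varphi_i-1|\le q_i/2$ and $|\varphi_i-1+q_i/2|\le\eta q_i/6$. Hence
$$
|\log\varphi_i+q_i/2|\le\eta q_i/6+q_i^2/4\le\eta q_i/2 .
$$
So $\varphi=e^{-q/2+w}$ with $|w|\le\eta q/2\le q/8$, and therefore
\begin{equation}\label{cf}
|\varphi|\le e^{-q/4},\qquad|\varphi-e^{-q/2}|\le\frac{\eta q}2e^{-3q/8}\le2\eta e^{-q/4}\qquad(|t|\le\eta).
\end{equation}

Fix a smooth even function $\psi$ supported in the unit ball, with $0\le\psi\le\psi(0)=1$ and with nonnegative Fourier transform. The normalized convolution square of a nonnegative even bump function will do. Choose $0<b\le1/2$ such that $\psi\ge1/2$ on $B(0,b)$, and let $\eta=b^m/8$. Put
$$
g(x)=\int\psi(t/\eta)e^{i\la t,x\ra}\,dt,\qquad N=\int_{|t|\le\eta}e^{-q(t)/4}\,dt .
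$$
Then $0\le g\le\omega\eta^m$, where $\omega$ is the volume of the unit ball. By \eqref{cf} and the change of variables $t=bt'$,
$$
\E g(Y)=\int\psi(t/\eta)\varphi(t)\,dt\ge\frac12\int_{|t|\le b\eta}e^{-q/2}\,dt-2\eta N\ge\frac{b^mN}2-2\eta N=\frac{b^mN}4 .
$$
Integration by parts gives $|x|^2g(x)=-\eta^{-2}\int(\Delta\psi)(t/\eta)e^{i\la t,x\ra}dt$, where $\Delta$ is the Laplacian. So $\E[|Y|^2g(Y)]\le\eta^{-2}\|\Delta\psi\|_\infty N$. For $\rho$ large enough, depending only on $m$, it follows that $\E[g(Y);|Y|>\rho]\le b^mN/8$. Hence
$$
\omega\eta^m\,\P(|Y|\le\rho)\ge b^mN/8 .
$$
Finally, restricting the integral to $|t|\le\eta/\sqrt n$ gives $N\ge e^{-1}\omega\eta^mn^{-m/2}$. The lemma holds with $\kappa=b^m/(8e)$. \qed

\end{document}
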